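\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Tor}{Tor}

\title{Morse inequalities for multi-persistence from a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the inequalities of Guidolin and Landi between the homological Morse numbers of a multi-filtered cell complex and the Betti tables of its persistent homology. Counting dimensions in two long exact sequences gives one identity, which telescopes along the diagonals of the Betti tables. The strong and weak Morse inequalities, the Euler characteristic formula, and the sharp lower and upper bounds all follow, without double complexes or spectral sequences. The strong inequalities gain a non-negative term, and the remainder in the lower bound is described as a sum of dimensions of kernels.
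\end{abstract}

\section{Introduction}

Multi-parameter persistence \cite{CZ} studies a cell complex $X$ through the homology of a filtration $\{X^u\}_{u\in\Z^n}$. What happens at a grade $u$ can be measured in two ways. Morse theory suggests the \emph{homological Morse numbers} $\mu_q(u)=\dim H_q(X^u,\cup_jX^{u-e_j})$, which bound from below the numbers of critical cells entering at $u$ \cite{LS}. Commutative algebra suggests the \emph{Betti tables} $\xi_p^q(u)$, which count the generators, relations and higher syzygies of the $q$th persistent homology module.

For $n=1$ the two are related by $\mu_q=\xi_0^q+\xi_1^{q-1}$. For $n=2$, Landi and Scaramuccia \cite{LS} obtained inequalities from the Mayer-Vietoris exact sequence. Guidolin and Landi \cite{GL} treated one-critical filtrations with any number of parameters, and their bounds have since been applied to the fibers of multi-parameter persistent homology \cite{HTT}. The goal of this paper is a simpler proof of their results.

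The first of these is the family of \emph{strong Morse inequalities} \cite[Theorem 5.1]{GL}. We prove it in Theorem \ref{thm:strong} with an additional last term $\xi_1^q(u)$.

\medskip
\noindent{\bf Theorem.} For all $q\ge0$ and $u\in\Z^n$,
\[
\sum_{i=0}^q(-1)^{q+i}\mu_i(u)\ \ge\ \sum_{i=0}^q(-1)^{q+i}\Big(\xi_0^i(u)-\sum_{p=1}^{i+1}\xi_p^{i+1-p}(u)\Big)+\xi_1^q(u).
\]

The second is a pair of sharp bounds for each homological Morse number \cite[Theorems 7.3 and 7.5]{GL}. This is Theorem \ref{thm:bounds}.

\medskip
\noindent{\bf Theorem.} For all $q\ge0$ and $u\in\Z^n$, and with an explicit integer $R\ge0$,
\[
\xi_0^q(u)+\xi_1^{q-1}(u)-\sum_{i=1}^{n-1}\xi_{i+1}^{q-i}(u)+R\ \le\ \mu_q(u)\ \le\ \sum_{i=0}^n\xi_i^{q-i}(u).
\]

We also recover the formula $\sum_q(-1)^q\mu_q(u)=\sum_{p,q}(-1)^{p+q}\xi_p^q(u)$ of \cite[Theorem 6.2]{GL}. A truncated variant stated in the same theorem can fail for $n\ge3$; see Remark \ref{rmk:theta}.

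The proof in \cite{GL} builds the Mayer-Vietoris spectral sequence of $\{X^{u-e_j}\}_j$, identifies its second page and an edge map, follows dimensions through the later pages, and compares the outcome with the exact sequence of the pair $(X^u,\cup_jX^{u-e_j})$. We instead embed each persistent homology module in the module of chains modulo boundaries. The Betti numbers of these auxiliary modules enter a dimension count with opposite signs in consecutive degrees, so they cancel when it is summed. This uses only the rank-nullity formula, the long exact sequence of $\Tor$, and the vanishing of higher $\Tor$ on free modules. A spectral sequence appears only in Section \ref{subsec:R}, after the inequalities are proved: \cite{GL} defines $R$ through one, and we check that our $R$ is the same number.

The ingredients are classical. The two short exact sequences that we use are familiar from universal coefficient theorems \cite{CE}, and counting dimensions in exact sequences is the usual route to the Morse inequalities \cite[\S5]{Milnor}. The idea of applying $\Tor$ to the chain modules of a multi-filtration is due to Knudson \cite{Knudson}, and their freeness is used in \cite{GL2} to locate the support of the Betti tables. Knudson works with the hypertor spectral sequence, which offers another route to Proposition \ref{prop:diagonal}; upper bounds of the type above are a standard consequence of it (see \cite{BE} for an analogue for differential modules). Our long exact sequences are in essence the exact couple behind that spectral sequence. The observation made here is that dimensions can be counted in them directly, for the lower bounds as well as the upper one, so that no pages need to be constructed and no convergence theorem is needed.

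\bigskip
\noindent{\em Organization of the article.}
Section \ref{sec:prelim} fixes the notation. Section \ref{sec:count} contains the dimension count and its summation. Section \ref{sec:strong} deduces the Morse inequalities and the Euler characteristic formula. Section \ref{sec:bounds} deduces the two bounds, identifies the remainder, and gives examples of equality.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Multi-filtrations and their chain modules}

Let $\F$ be a field and $X$ a finite cell complex over $\F$. Thus $X=\bigsqcup_{q\ge0}X_q$ is a distinguished basis of a finite-dimensional chain complex $C_*(X)$, and a subcomplex of $X$ is a subset spanning a chain subcomplex. Let $n\ge1$, write $[n]=\{1,\dots,n\}$, and give $\Z^n$ its standard basis $e_1,\dots,e_n$ and the coordinate-wise order $\preceq$. For $\sigma\subseteq[n]$ put $e_\sigma=\sum_{j\in\sigma}e_j$.

As in \cite{GL}, filtrations are \emph{one-critical}: $X^u=\{c\in X\mid f(c)\preceq u\}$, where $f\colon X\to\Z^n$ satisfies $f(c')\preceq f(c)$ whenever $c'$ occurs in the boundary of $c$.

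Let $S=\F[x_1,\dots,x_n]$, with $x_j$ in grade $e_j$. Letting $x_j$ act by the inclusions $X^u\subseteq X^{u+e_j}$ makes
\[
C_q:=\bigoplus_{u\in\Z^n}C_q(X^u)
\]
a $\Z^n$-graded $S$-module. It is free, with one generator of grade $f(c)$ for each $q$-cell $c$. The boundary maps $\partial_q\colon C_q\to C_{q-1}$ are $S$-linear, and $V_q:=H_q(C_*)=\bigoplus_uH_q(X^u)$ is the $q$th \emph{persistent homology module}.

\subsection{Betti tables and homological Morse numbers}

From now on the grade $u$ is fixed and omitted from the notation. For a finitely generated $\Z^n$-graded $S$-module $M$, let $T_p(M)$ be the part of grade $u$ of $\Tor_p^S(M,\F)$. This space is finite-dimensional, and is zero unless $0\le p\le n$. We use three basic properties \cite[Ch.~2--3]{Weibel}.
\begin{itemize}
\item A short exact sequence $0\to M'\to M\to M''\to0$ induces a long exact sequence
\[
\cdots\to T_p(M')\to T_p(M)\to T_p(M'')\to T_{p-1}(M')\to\cdots\to T_0(M'')\to0.
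\]
\item If $M$ is free, then $T_p(M)=0$ for $p\ge1$.
\item $T_0(M)=M^u/\sum_jx_jM^{u-e_j}$.
\end{itemize}
By the last property, $T_0(C_*)$ is the relative chain complex $C_*(X^u,\cup_jX^{u-e_j})$. The entries at $u$ of the Betti tables and the homological Morse numbers are
\[
\xi_p^q:=\dim T_p(V_q),\qquad \mu_q:=\dim H_q(X^u,\cup_jX^{u-e_j})=\dim H_q(T_0(C_*)).
\]

The Betti tables can equally be defined by the \emph{Koszul complex} $\K_p(M)=\bigoplus_{|\sigma|=p}M^{u-e_\sigma}$. On the summand $\sigma=\{j_1<\dots<j_p\}$, its differential $\delta$ has components $(-1)^{p-\ell}x_{j_\ell}$, for $1\le\ell\le p$. Indeed $H_p(\K_*(M))\cong T_p(M)$, naturally in $M$ \cite[\S4.5]{Weibel}. We use this description only in Section \ref{subsec:R}.

\section{The cokernels of the boundary maps and their Betti tables}
\label{sec:count}

Put $B_q=\im\partial_{q+1}$ and $N_q=C_q/B_q$. The map $N_q\to B_{q-1}$ induced by $\partial_q$ is onto and has kernel $V_q$. Hence there are short exact sequences
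\begin{gather}
0\to V_q\to N_q\to B_{q-1}\to0,\label{eq:A}\\
0\to B_{q-1}\to C_{q-1}\to N_{q-1}\to0.\label{eq:B}
\end{gather}
Let $K_p^q$ be the kernel of $T_p(V_q)\to T_p(N_q)$, and set
\[
\kappa_p^q=\dim K_p^q,\qquad \nu_0^q=\mu_q,\qquad \nu_p^q=\dim T_p(N_q)\quad(p\ge1).
\]
These numbers vanish for $q<0$, and $\kappa_{-1}^q=0$.

\begin{lem}
\label{lem:count}
For all $p\ge0$ and $q\in\Z$,
\begin{equation}
\label{eq:count}
\xi_p^q=\kappa_p^q+\kappa_{p-1}^q+\nu_p^q-\nu_{p+1}^{q-1}.
\end{equation}
Moreover, $\kappa_0^q\le\nu_2^{q-1}$.
\end{lem}

\begin{proof}
The long exact sequence of \eqref{eq:A} breaks into exact sequences
\begin{equation}
\label{eq:five}
0\to K_p^q\to T_p(V_q)\to T_p(N_q)\to T_p(B_{q-1})\to K_{p-1}^q\to0.
\end{equation}
So \eqref{eq:count} amounts to $\dim T_p(N_q)-\dim T_p(B_{q-1})=\nu_p^q-\nu_{p+1}^{q-1}$.

Let $p\ge1$. Since $C_{q-1}$ is free, \eqref{eq:B} gives $T_p(B_{q-1})\cong T_{p+1}(N_{q-1})$, as required. For $p=1$, the surjection at the end of \eqref{eq:five} then gives $\kappa_0^q\le\nu_2^{q-1}$.

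Let $p=0$, and write $r_q$ for the rank of $T_0(C_q)\to T_0(C_{q-1})$. By right exactness, $\dim T_0(N_q)=\dim T_0(C_q)-r_{q+1}$, and $T_0(C_q)\to T_0(B_{q-1})$ is onto. Hence $T_0(B_{q-1})\to T_0(C_{q-1})$ has rank $r_q$, and by \eqref{eq:B} its kernel is isomorphic to $T_1(N_{q-1})$. Therefore
\[
\dim T_0(N_q)-\dim T_0(B_{q-1})=\big(\dim T_0(C_q)-r_{q+1}-r_q\big)-\nu_1^{q-1}=\mu_q-\nu_1^{q-1}.\qedhere
\]
\end{proof}

The last two terms of \eqref{eq:count} lie on the same diagonal $p+q=\text{const}$. We therefore introduce the following finite sums along diagonals:
\[
b_q=\sum_{p\ge0}\xi_p^{q-p},\qquad s_q=\sum_{p\ge2}\xi_p^{q-p},\qquad
Q_q=\sum_{p\ge0}\kappa_p^{q-p},\qquad \rho_q=\sum_{p\ge2}\kappa_p^{q-p}.
\]
They are non-negative, and vanish for $q<0$ and for large $q$.

\begin{prop}
\label{prop:diagonal}
For all $q\ge0$,
\begin{align}
b_q&=\mu_q+Q_q+Q_{q-1},\label{eq:b}\\
s_q&\ge\rho_q+Q_{q-1}.\label{eq:s}
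\end{align}
\end{prop}

\begin{proof}
Replace $q$ by $q-p$ in \eqref{eq:count} and sum over $p$. The terms $\nu_p^{q-p}-\nu_{p+1}^{q-p-1}$ telescope. Summing over $p\ge0$ gives \eqref{eq:b}. Summing over $p\ge2$ gives
\[
s_q=\rho_q+(Q_{q-1}-\kappa_0^{q-1})+\nu_2^{q-2},
\]
and $\kappa_0^{q-1}\le\nu_2^{q-2}$ by Lemma \ref{lem:count}.
\end{proof}

All the inequalities below are rearrangements of \eqref{eq:b} and \eqref{eq:s}.

\section{Morse inequalities and Euler characteristic}
\label{sec:strong}

\begin{thm}
\label{thm:strong}
For all $q\ge0$,
\[
\sum_{i=0}^q(-1)^{q+i}\mu_i\ \ge\ \sum_{i=0}^q(-1)^{q+i}\Big(\xi_0^i-\sum_{p=1}^{i+1}\xi_p^{i+1-p}\Big)+\xi_1^q.
\]
\end{thm}

\begin{proof}
Put $a_i=\sum_{p=1}^{i+1}\xi_p^{i+1-p}=\xi_1^i+s_{i+1}$. Since $b_i=\xi_0^i+a_{i-1}$, equation \eqref{eq:b} reads
\[
\mu_i-(\xi_0^i-a_i)=(a_i-Q_i)+(a_{i-1}-Q_{i-1}).
\]
Multiply by $(-1)^{q+i}$ and sum over $0\le i\le q$. As $a_{-1}=Q_{-1}=0$, the right-hand sides add up to $a_q-Q_q=\xi_1^q+s_{q+1}-Q_q$. This is at least $\xi_1^q$ by \eqref{eq:s}.
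\end{proof}

Adding the inequalities for $q$ and $q-1$ (the one for $-1$ reads $0\ge0$), and discarding $\xi_1^q+\xi_1^{q-1}$, gives the weak Morse inequalities.

\begin{coro}
For all $q\ge0$, $\ \mu_q\ge\xi_0^q-\sum_{p=1}^{q+1}\xi_p^{q+1-p}$.
\end{coro}

\begin{thm}
\label{thm:euler}
The Euler characteristic $\chi(X^u,\cup_jX^{u-e_j})=\sum_q(-1)^q\mu_q$ equals $\sum_{p,q}(-1)^{p+q}\xi_p^q$.
\end{thm}

\begin{proof}
In the alternating sum of \eqref{eq:b} over all $q$, the terms $Q_q$ cancel.
\end{proof}

\begin{rmk}
\label{rmk:theta}
The sum in Theorem \ref{thm:euler} may clearly be restricted to $p+q\le\dim X+n$. In \cite[Theorem 6.2]{GL} it is also stated with the restriction $p+q\le\dim X+1$, and this form can fail. Let $n=3$, and let $X$ consist of two vertices of grade $0$ joined by three edges of grades $e_1,e_2,e_3$. Then $V_0\cong S\oplus\F$, and $V_1$ is the second syzygy module of $\F$. At $u=(1,1,1)$ the only non-zero entries are $\xi_3^0=\xi_1^1=1$. No cell enters at $u$, so the Euler characteristic is $0$, whereas the sum over $p+q\le2$ is $1$.
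\end{rmk}

\section{Sharp bounds for homological Morse numbers}
\label{sec:bounds}

\subsection{The lower and upper bounds}

\begin{thm}
\label{thm:bounds}
For all $q\ge0$, with $R=\rho_q+\rho_{q+1}\ge0$,
\[
\xi_0^q+\xi_1^{q-1}-\sum_{i=1}^{n-1}\xi_{i+1}^{q-i}+R\ \le\ \mu_q\ \le\ \sum_{i=0}^n\xi_i^{q-i}.
\]
\end{thm}

\begin{proof}
By \eqref{eq:b}, $\mu_q=b_q-Q_{q-1}-Q_q\le b_q$, which is the upper bound. Applying \eqref{eq:s} to $Q_{q-1}$ and to $Q_q$ gives
\[
\mu_q\ge(b_q-s_q)-s_{q+1}+\rho_q+\rho_{q+1}.
\]
This is the lower bound, because $b_q-s_q=\xi_0^q+\xi_1^{q-1}$ and $s_{q+1}=\sum_{i=1}^{n-1}\xi_{i+1}^{q-i}$.
\end{proof}

\subsection{The remainder in the lower bound}
\label{subsec:R}

We now translate the definition of the remainder in \cite{GL} into ours. One-criticality gives $\cap_{j\in\sigma}X^{u-e_j}=X^{u-e_\sigma}$. So the Mayer-Vietoris double complex of $\{X^{u-e_j}\}_{j\in[n]}$ is
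\[
A_{i,m}=\bigoplus_{|\sigma|=i+1}C_m(\cap_{j\in\sigma}X^{u-e_j})=\K_{i+1}(C_m),\qquad 0\le i\le n-1.
\]
Its total differential is $D=\delta+\partial$, where $\partial$ carries the sign $(-1)^i$, so that $\delta\partial=-\partial\delta$. Filtering by columns gives a spectral sequence with differentials $d^r_{i,m}\colon E^r_{i,m}\to E^r_{i-r,m+r-1}$. The remainder of \cite[Theorem 7.3]{GL} is
\[
R'=\sum_{r=2}^{n-1}\Big(\sum_{i=1}^{r-1}\rk d^r_{i,q-i}+\sum_{i=r+1}^{n-1}\rk d^r_{i,q-i}+\sum_{i=1}^{n-1}\rk d^r_{i+r,q-i-r+1}\Big).
\]

\begin{prop}
$R'=\rho_q+\rho_{q+1}$.
\end{prop}

\begin{proof}
The first inner sum is zero, since its differentials end in negative columns. Thus $R'$ is the total rank of the differentials $d^r$, $r\ge2$, ending at positions $(i,m)$ with $i\ge1$ and $i+m\in\{q-1,q\}$. It suffices to show that those ending at a given $(i,m)$, $i\ge1$, have total rank $\kappa_{i+1}^m$.

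Since each $\K_p$ is an exact functor, $E^1_{i,m}=\K_{i+1}(V_m)$ for $i\ge0$, and so $E^2_{i,m}=T_{i+1}(V_m)$ for $i\ge1$. By the construction of the spectral sequence of a filtered complex \cite[\S5.4]{Weibel}, the total rank in question is the dimension of the following subspace $I\subseteq E^2_{i,m}$. It consists of the classes of the components $z\in A_{i,m}$ of those total boundaries $Dw$ that vanish in all columns $>i$. We show that $I=K_{i+1}^m$.

Writing $w_\ell$ for the component of $w$ in column $\ell$, such a $z$ has the form
\begin{equation}
\label{eq:z}
z=\delta w_{i+1}+\partial w_i.
\end{equation}
It therefore becomes a boundary in $\K_*(N_m)$. Hence $I\subseteq K_{i+1}^m$, which is already enough for Theorem \ref{thm:bounds} to imply the lower bound with $R'$.

Conversely, a class in $K_{i+1}^m$ is represented by some $z$ of the form \eqref{eq:z} with $\partial z=0$. Then $\delta\partial w_{i+1}=0$. The rows of $A$ are exact in columns $\ge1$ because the chain modules are free, so $\partial w_{i+1}=-\delta w_{i+2}$ for some $w_{i+2}$. Again $\delta\partial w_{i+2}=0$, and we continue until the columns run out. For $w=\sum_{\ell\ge i}w_\ell$, the boundary $Dw$ vanishes in columns $>i$ and equals $z$ in column $i$.
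\end{proof}

\subsection{Sharpness of the bounds}

The following examples are algebraic versions of the filtered simplices and spheres of \cite{GL}. Take $u=e_{[n]}$. For $0\le p\le n$ and $m\ge0$, let $Y(p,m)$ have one cell for each $\sigma\subseteq[p]$, including $\sigma=\emptyset$, with the simplicial boundary formula. The cell $\sigma$ has dimension $m+|\sigma|$ and grade $u-e_{[p]}+e_\sigma$. Up to shifts, the chain modules form the Koszul resolution of $S/(x_1,\dots,x_p)$, which is minimal. So the only non-zero invariants at $u$ are
\[
\xi_p^m=\mu_{m+p}=1.
\]
For $p\ge2$, let $Y'(p,m)$ be obtained by deleting the top cell. This leaves $V_m$ unchanged and makes $V_{m+p-1}$ free on one generator of grade $u$. No cell enters at $u$, and the only non-zero invariants at $u$ are
\[
\xi_p^m=\xi_0^{m+p-1}=1.
\]

All these invariants are additive under disjoint unions. Unions of copies of the complexes $Y(p,q-p)$ attain the upper bound of Theorem \ref{thm:bounds}. Unions of copies of $Y(0,q)$, $Y(1,q-1)$ and the $Y'(p,q+1-p)$ attain the lower bound with $R=0$. In both cases we use only complexes whose second argument is non-negative, and every entry of the bound with non-negative upper index can be made positive simultaneously. Finally, equality in the lower bound with $R=0$ forces $Q_q=s_{q+1}$, so the second family also gives equality in Theorem \ref{thm:strong}.

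\begin{thebibliography}{99}

\bibitem{BE} M.~K. Brown and D.~Erman, \emph{Minimal free resolutions of differential modules}, arXiv:2103.08471.

\bibitem{CZ} G.~Carlsson and A.~Zomorodian, \emph{The theory of multidimensional persistence}, Discrete Comput. Geom. 42 (2009), 71--93.

\bibitem{CE} H.~Cartan and S.~Eilenberg, \emph{Homological Algebra}, Princeton University Press, 1956.

\bibitem{GL} A.~Guidolin and C.~Landi, \emph{Morse inequalities for the Koszul complex of multi-persistence}, arXiv:2108.11427. Statements and numbering refer to the arXiv text.

\bibitem{GL2} A.~Guidolin and C.~Landi, \emph{On the support of Betti tables of multiparameter persistent homology modules}, arXiv:2303.05294.

\bibitem{HTT} H.~A. Harrington, U.~Tillmann and M.~Torras-P\'erez, \emph{The fiber of multiparameter persistent homology for simplicial complexes}, arXiv:2608.04640.

\bibitem{Knudson} K.~P. Knudson, \emph{A refinement of multi-dimensional persistence}, Homology Homotopy Appl. 10 (2008), 259--281; arXiv:0706.2608.

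\bibitem{LS} C.~Landi and S.~Scaramuccia, \emph{Relative-perfectness of discrete gradient vector fields and multi-parameter persistent homology}, arXiv:1904.05081.

\bibitem{Milnor} J.~Milnor, \emph{Morse Theory}, Annals of Mathematics Studies 51, Princeton University Press, 1963.

\bibitem{Weibel} C.~A. Weibel, \emph{An Introduction to Homological Algebra}, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
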